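\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{\bf An Elementary Construction of\\ Genus-Two Saddle Towers in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2009 da Silva and Ramos Batista found a two-parameter family of embedded saddle towers with genus two and eight ends, some of which contain Gaussian geodesics. Their proof deforms Wohlgemuth's surfaces of finite total curvature and depends on his solution of their period problems. We give a short proof of the same theorem that needs no auxiliary surface. The periods are closed by computing three residues and the limit of one integral. The examples with Gaussian geodesics are embedded because their fundamental domain is cut by parallel planes into monotone arcs, and the others are small perturbations of them.
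\end{abstract}

\section{Introduction}

Scherk's singly periodic minimal surface has four ends in the quotient by its translations. In 1988 Karcher \cite{K} generalised it to the saddle towers, which have more ends and may have handles. Traizet \cite{T1,T2} then obtained examples of high genus by placing a Scherk surface along each intersection line of an arrangement of vertical planes. Few towers of positive genus are known through closed formulae for their Weierstra\ss\ data; see \cite{YLR} for an account.

Among them are the towers of genus two of da Silva and Ramos Batista \cite{SR}, which gave the first examples of a bell-shaped symmetry curve, called a \emph{Gaussian geodesic}. These authors close three periods by deforming the surfaces CSSCFF and CSSCCC. Thus their argument rests on Wohlgemuth's analysis \cite{W} of a two-dimensional period problem in genus two. For embeddedness they locate the branch points of the Gau\ss\ map, discuss the possible projections of a fundamental domain, and split it into two graphs.

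Later gluing constructions come close to these surfaces. Chen, Connor and Li \cite{CCL} point out that their method gives catenoid limits of them, and Chen \cite{C} glues Scherk surfaces along arrangements that contain parallel planes. However, the embeddedness criteria of both papers require the ends to diverge from each other. The Gaussian geodesics occur when certain ends are \emph{exactly} parallel.

We keep the Weierstra\ss\ data of \cite{SR}, written in another coordinate, but study them where pairs of branch points come together and the Riemann surface degenerates to spheres. There all computations are elementary. Applying the implicit function theorem at such a degeneration is Traizet's idea \cite{T2,T3}. Our choice of limit was suggested by a picture of five Scherk surfaces, standing on two equilateral triangles with a common vertex, and by the bending of parallel ends described in \cite{C}. This picture plays no role in the proofs, and we use no result from the papers above.

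Our surfaces lie in a different region of the parameter space from those of \cite{SR}, and we do not examine whether the two families can be joined. Neither do we treat the embeddedness of CSSCFF and CSSCCC, which \cite{SR} obtains as a by-product. What we prove is the main theorem of \cite{SR}:

\begin{theorem}\label{main}
There is a continuous family of saddle towers $S\subset\R^3$, depending on two parameters, such that:
\begin{itemize}
\item[i)] the translations that preserve $S$ are the integer multiples of a vertical vector $T$, and $S/\Z T$ has genus two and eight Scherk ends;
\item[ii)] the planes $Ox_2x_3$, $Ox_3x_1$ and $nT/2+Ox_1x_2$, $n\in\Z$, are planes of reflectional symmetry of $S$;
\item[iii)] $S$ is embedded.
\end{itemize}
Along a continuous one-parameter sub-family, every $S$ contains Gaussian geodesics.
\end{theorem}

\section{Preliminaries}

We first fix the terminology. Throughout, $T$ is a non-zero vertical vector, and $R_j$ is the reflection $x_j\mapsto-x_j$, acting on $\R^3$ or on $\R^3/\Z T$.

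\begin{definition}
A \emph{Scherk end} is an annular end in $\R^3/\Z T$ asymptotic to the quotient of a vertical half-plane. A \emph{saddle tower} is a connected, properly embedded, $T$-periodic minimal surface $S$ whose quotient has finite topology and Scherk ends, and such that $\lambda S$ tends to three or more planes through one line as $\lambda\to0$.
\end{definition}

\begin{definition}[\cite{SR}]\label{gauss}
A planar curve of reflectional symmetry is a \emph{Gaussian geodesic} if, in suitable Cartesian coordinates of its plane, it is the graph of an even real-analytic $f:\R\to[-1,0)$ with $f(0)=-1$, $f'(t)\ne0$ for $t\neq0$, and $f(t)\to0$ as $t\to\infty$.
\end{definition}

Besides calculus and the maximum principle for harmonic functions, we only need the Weierstra\ss\ representation \cite{O}. We state it with $Ox_2$ as the distinguished axis.

\begin{theorem}\label{WR}
Let $g$ be a meromorphic function and $dh$ a $1$-form on a Riemann surface $M$, such that
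\begin{equation}\label{Phi}
\Phi=(\phi_1,\phi_2,\phi_3)=\Bigl(\tfrac12(1/g-g),\ -1,\ \tfrac i2(1/g+g)\Bigr)\,dh
\end{equation}
is holomorphic and nowhere zero. Then any $X:M\to\R^3/\Z T$ with $dX=\re\Phi$ is a conformal minimal immersion. Its normal is parallel to $Ox_2$ exactly where $g\in\{0,\infty\}$.
\end{theorem}

\section{The Riemann surfaces and their Weierstra\ss\ data}

Take five real parameters with
\begin{equation}\label{range}
0<c<b<a/2,\qquad a<1/20,\qquad 0<e<2a,\qquad 1/4<p<1/2.
\end{equation}
Write $\beta_t(z)=(z-t)/(1-tz)$ and set
\begin{equation}\label{data}
g^2=\frac{\beta_b\,\beta_c}{\beta_{-p}\,\beta_{-a}^2},\qquad
dh=\frac{(z+a)(1+az)}{(z+e)(1+ez)}\,\frac{dz}{z}.
\end{equation}
Up to a real factor in $dh$, these are the data $(G,dH)$ of \cite{SR}, whose variable is $(1+z)/(1-z)$. The Gaussian geodesics will appear for $e=a$, where $dh=dz/z$.

The first equation in \eqref{data} defines a double cover $\ovl M$ of the $z$-sphere. It is branched over $b,c,-p$ and their reciprocals, so it has genus two. Let $M$ be $\ovl M$ minus the eight points over $0,\infty,-e,-1/e$, which we call the ends. On $M$ the zeros and poles of $g$ are simple, and they coincide with the zeros of $dh$, which are also simple. Hence $\Phi$ is holomorphic and nowhere zero on $M$. At each end $\Phi$ has a simple pole. When $e=a$, the poles over $-e$ and $-1/e$ come from $g$ and $1/g$ instead of $dh$.

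The anti-holomorphic involutions
\[
\sigma_1(z,g)=(\bar z,-\bar g),\qquad
\sigma_2(z,g)=(1/\bar z,1/\bar g),\qquad
\sigma_3(z,g)=(\bar z,\bar g)
\]
commute, and substitution in \eqref{Phi} gives
\begin{equation}\label{sym}
\sigma_j^*\re\Phi=R_j\re\Phi.
\end{equation}
They generate a group of order eight. A fundamental domain is the half-disc
\[
\Omega=\{|z|\le1,\ \im z\ge0\}\setminus\{-e,0\},
\]
lifted to $M$ by the branch with $g(1)=1$. Following \cite{SR}, we denote the points $-1,-p,-e,0,c,b,1$ by $L,F,E,D,C,B,A$. They divide the boundary of $\Omega$ into seven stretches. We say that a stretch has \emph{type $j$} if it is fixed by $\sigma_j$:
\[
\begin{array}{|c|c|c|c|}\hline
\text{Stretch} & z & g & \text{Type}\\\hline
LF,\ CB & \text{real} & \text{imaginary} & 1\\\hline
AL & |z|=1 & |g|=1 & 2\\\hline
FE,\ ED,\ DC,\ BA & \text{real} & \text{real} & 3\\\hline
\end{array}
\]

Our branch of $g$ extends to the unit disc slit along $LF$ and $CB$, as
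\begin{equation}\label{WH}
g=\frac{WH}{z+a},\qquad W^2=(z-b)(z-c),\qquad
H^2=\frac{(1+pz)(1+az)^2}{(z+p)(1-bz)(1-cz)}.
\end{equation}
Here $H>0$ on $(-p,1]$, while $W>0$ on $(b,1]$ and $W<0$ on $(-p,c)$. The factor $z+a$ cancels in $g\,dh$. Therefore, near $E$ the function $(z+e)\Phi/dz$ is holomorphic and depends smoothly on all parameters, also across $e=a$.

\section{The period problems}

Define $X=(x_1,x_2,x_3)=\re\int\Phi$ on the simply connected set $\Omega$. By \eqref{sym}, $x_j$ is constant on each stretch of type $j$. We choose the constants of integration so that $x_1=0$ on $LF$, $x_2=0$ on $AL$ and $x_3=0$ on $FE$. Partial fractions then give
\begin{equation}\label{x2}
x_2=-\frac ae\log|z|-\frac{(e-a)(1-ae)}{e(1-e^2)}\log|\beta_{-e}(z)|.
\end{equation}

Put $\omega=\frac12(g+1/g)\,dh$, so that $dx_3=-\im\omega$, and let
\[
\rho_E=\Res_E\omega,\qquad\rho_D=\Res_D\omega,\qquad
\rho=\frac1{2\pi i}\oint_{|z|=2a}\omega.
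\]
These numbers are real, because $\omega/dz$ commutes with conjugation. For the same reason, along the upper half of a circle centred on $\R$, run from left to right, $x_3$ changes by $\frac1{2i}\oint\omega$. Thus $x_3$ equals $\pi\rho_E$ on $ED$, $\pi(\rho_E+\rho_D)$ on $DC$, and $\pi\rho$ on $BA$. The period problems are
\begin{gather}
\rho_E=\rho,\qquad-\rho_D=\rho,\label{P1}\\
\Pi:=x_1(L)-x_1(B)=\int_b^1\phi_1+\re\int_{AL}\phi_1=0.\label{P2}
\end{gather}

Suppose that they are solved, and consider an end $q\in\{-e,0\}$. The residue of $\Phi$ at $q$ is non-zero, its first two components are real, and the squares of its components add up to zero. So $\rho\ne0$, and the residue is $(-\rho\,u_q,\pm i\rho)$ for a unit vector $u_q\in\R^2$, with the upper sign at $E$. Near $q$ this yields
\begin{equation}\label{end}
X=\bigl(-\rho\log|z-q|\;u_q,\ \mp\rho\arg(z-q)\bigr)+Y_q(z),
\end{equation}
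where $Y_q$ is harmonic in a full neighbourhood of $q$ and depends smoothly on the parameters.

Set $T=(0,0,2\pi\rho)$. By \eqref{P1} and \eqref{P2}, $X$ maps each stretch of type $j$ into the fixed set of $R_j$ in $\R^3/\Z T$. Hence the rule $X\circ\sigma_j=R_j\circ X$ extends $X$ to $M$, and $dX=\re\Phi$ by \eqref{sym}. From Theorem \ref{WR} and \eqref{end} we obtain:

\begin{lemma}\label{imm}
If \eqref{P1} and \eqref{P2} hold, then $X:M\to\R^3/\Z T$ is a proper minimal immersion with eight Scherk ends, and $X\circ\sigma_j=R_j\circ X$ for $j=1,2,3$.
\end{lemma}

We also record the directions of the ends when $e=a$. By \eqref{WH}, the residue of $g\,dh$ at $E$ is positive, while $dh$ and $dh/g$ are regular there. At $D$ we have $g=-\sqrt{bc/p}\,/a$, which lies in $(-1,0)$ by \eqref{range}. Consequently, for $e=a$,
\begin{equation}\label{dir}
\rho>0,\qquad u_E=(1,0),\qquad\text{both components of $u_D$ are positive.}
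\end{equation}

\section{Solution of the period problems}

We first take $e=a$ and let $a\to0$. Replace $b,c$ by new unknowns $\mu\in\R$ and $\nu>0$ through
\begin{equation}\label{bc}
b=a(m+\sqrt{a\nu}),\qquad c=a(m-\sqrt{a\nu}),\qquad m=p+a\mu.
\end{equation}
Notice that $W^2$ and $H^2$ involve $b,c$ only through $b+c=2am$ and $bc=a^2(m^2-a\nu)$. So they are analytic in $(a,p,\mu,\nu)$, even at $a=0$.

\begin{lemma}\label{res}
There are $a_1>0$, a compact interval $I$ centred at $1/3$, and smooth functions $\mu(a,p)$ and $\nu(a,p)>0$ on $[0,a_1]\times I$, for which \eqref{range} and \eqref{P1} hold whenever $e=a>0$. At these solutions the Jacobian of $(\rho_E-\rho,\ \rho_D+\rho)$ with respect to $(b,c)$ is invertible.
\end{lemma}

\begin{proof}
Put $z=as$. Then $dh=ds/s$, and $\rho_E,\rho_D,\rho$ are integrals over fixed circles in the $s$-plane: two small ones around $-1$ and $0$, and $|s|=2$. On these circles \eqref{WH} gives
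\[
\sqrt p\,g=\frac{s-m}{s+1}\sqrt{1-\frac{a\nu}{(s-m)^2}}\ \sqrt p\,H(as)=g_0\bigl(1-a\eta+O(a^2)\bigr),
\]
where
\[
g_0=\frac{s-m}{s+1},\qquad\eta=\gamma s+\frac{\nu}{2(s-m)^2},\qquad\gamma=\frac{1-p^2}{2p}.
\]
In particular, $\rho_E,\rho_D,\rho$ extend analytically to $a=0$, and
\[
2\sqrt p\,\omega=\Bigl[g_0(1-a\eta)+\frac p{g_0}(1+a\eta)+O(a^2)\Bigr]\frac{ds}s.
\]
Up to $O(a^2)$, the residues of this form at $-1$ and at $0$ are
\[
(1+m)\bigl(1-a\eta(-1)\bigr)\qquad\text{and}\qquad
-m\bigl(1-a\eta(0)\bigr)-\frac pm\bigl(1+a\eta(0)\bigr).
\]
For the circle $|s|=2$ we need the constant term of the bracket at infinity, which we read off from $g_0^{\pm1}=1\mp(1+m)/s+O(s^{-2})$. With $m=p+a\mu$, the results are
\begin{align*}
2\sqrt p\,\rho_E&=1+p+a\Bigl[\mu-\frac{\nu}{2(1+p)}+\gamma(1+p)\Bigr]+O(a^2),\\
-2\sqrt p\,\rho_D&=1+p+a\,\frac{1-p}p\Bigl[\frac\nu{2p}-\mu\Bigr]+O(a^2),\\
2\sqrt p\,\rho&=1+p+a\,\gamma(1+p)^2+O(a^2).
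\end{align*}
Hence $(\rho_E-\rho)/a$ and $(\rho_D+\rho)/a$ are analytic at $a=0$. There they are affine in $(\mu,\nu)$, and they vanish exactly when
\[
\mu-\frac\nu{2(1+p)}=\frac{(1-p)(1+p)^2}2,\qquad
\frac\nu{2p}-\mu=\frac{(1+p)^3}2.
\]
This linear system is non-singular, with solution
\[
\mu=\tfrac12(1+p)^3,\qquad\nu=2p(1+p)^3>0.
\]
Now apply the implicit function theorem at $(a,p)=(0,1/3)$. Since $b/a$ and $c/a$ tend to $p$, condition \eqref{range} holds if $a_1$ and $I$ are small. For $a>0$ the change $(\mu,\nu)\mapsto(b,c)$ is a local diffeomorphism, which gives the last assertion.
\end{proof}

Along these solutions $\Pi$ is a function of $(a,p)$. Define $\ell=\ell(a,p)>0$ by $a(m+\sqrt{a\nu}\cosh\ell)=1$. Uniformly on $I$,
\begin{equation}\label{ell}
\ell=\tfrac32\log(1/a)+O(1),\qquad\partial_p\ell=O(1).
\end{equation}

\begin{lemma}\label{lim}
As $a\to0$, the function $2\Pi/\ell$ converges in $C^1(I)$ to $\dfrac{3p-1}{3\sqrt p}$.
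\end{lemma}

\begin{proof}
On $AL$ the form $\phi_1$ is smooth in $(a,p)$ up to $a=0$. By \eqref{ell}, its contribution to $\Pi/\ell$ tends to zero in $C^1(I)$. On $[b,1]$ we substitute
\[
z=a(m+r),\qquad r=\sqrt{a\nu}\,\cosh(\ell t),\qquad0\le t\le1,
\]
so that $dz/W=\ell\,dt$. With $v=a/z=1/(m+r)$, formula \eqref{WH} gives
\[
\frac2\ell\int_b^1\phi_1=\int_0^1K\,dt,\qquad
K=\frac{1+v}{H(z)}-H(z)\,\frac{(1-mv)^2-a\nu v^2}{1+v}.
\]
Here $K$ is a smooth function of $(v,z,a,p)$ on the compact set $[0,4]\times[0,1]\times[0,a_1]\times I$, and $H(0)=1/\sqrt p$.

By \eqref{ell}, $r$ lies between two positive constant multiples of $a^{(1-3t)/2}$, and $\partial_pr=O(r)$. So $v$, $z$ and their $p$-derivatives are bounded independently of $a$ and $t$. For fixed $t$ we get the following limits in $C^1(I)$:
\[
\begin{array}{|c|c|c|c|}\hline
t & v & z & K\\\hline
0<t<1/3 & 1/p & 0 & (1+p)/\sqrt p\\\hline
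1/3<t<1 & 0 & 0 & (p-1)/\sqrt p\\\hline
\end{array}
\]
By dominated convergence, $\int_0^1K\,dt$ tends in $C^1(I)$ to
\[
\frac13\cdot\frac{1+p}{\sqrt p}+\frac23\cdot\frac{p-1}{\sqrt p}=\frac{3p-1}{3\sqrt p}.\qedhere
\]
\end{proof}

The limit function vanishes at $p=1/3$ and has positive derivative. So we may fix a small $a_0>0$ for which $\Pi(a_0,\cdot)$ has a simple zero inside $I$. This solves \eqref{P1} and \eqref{P2} with $e=a=a_0$.

At this solution the Jacobian of $(\rho_E-\rho,\ \rho_D+\rho,\ \Pi)$ with respect to $(b,c,p)$ is invertible. Indeed, a vector in its kernel is tangent to the curve $p\mapsto(b,c,p)$ of Lemma \ref{res}, along which $\Pi$ has non-zero derivative. The three functions are smooth on the open set \eqref{range}; for $\Pi$, substitute $z=b+(1-b)t^2$. By the implicit function theorem, \eqref{P1} and \eqref{P2} are solved by smooth functions $b,c,p$ of $(a,e)$ near $(a_0,a_0)$. We restrict them to
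\begin{equation}\label{fam}
|a-a_0|<\eps,\qquad a\le e<a+\eps,
\end{equation}
and call $S_{a,e}\subset\R^3$ the lift of $X(M)$. It is connected, since a loop around an end has period $\pm T$. In view of \eqref{dir}, we take $\eps$ so small that $\rho>0$, that $u_E$ has positive first component, and that $u_D$ has positive components and is steeper than $u_E$.

\begin{lemma}\label{bell}
After a homothety of ratio $1/\log(p/a)$, the surface $S_{a,a}$ contains Gaussian geodesics.
\end{lemma}

\begin{proof}
The set $FE\cup\sigma_1(FE)$ is a regular analytic curve in $M$, fixed by $\sigma_3$. Its image is a symmetry curve in the plane $x_3=0$. Since $R_1$ reverses it, its tangent at $X(F)$ is parallel to $Ox_1$.

For $-p<z<-a$ we have $0<\beta_{-p}<1$ and $|\beta_b|,|\beta_c|>|\beta_{-a}|$, so that $g>1$. Therefore
\[
\frac{dx_1}{dz}=\frac{1/g-g}{2z}>0,\qquad\frac{dx_2}{dz}=-\frac1z>0.
\]
From $F$ to $E$, the coordinate $x_1$ increases from $0$ to $\infty$, by \eqref{end} and \eqref{dir}. Meanwhile $x_2$ increases from $\log(1/p)$ to $\log(1/a)$. After the homothety and a shift of the coordinate $x_2$, the curve is a graph as in Definition \ref{gauss}. So are its images under the symmetries.
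\end{proof}

\section{Embeddedness}

We show that $X$ is injective on $\Omega$ and that $X(\Omega)$ lies in one chamber of the reflection group. The main step is Lemma \ref{inj}. The two lemmas after it follow standard lines; compare \cite{HK}.

\begin{lemma}\label{inj}
If $e=a$, then $X$ is injective on $\Omega$.
\end{lemma}

\begin{proof}
Since $x_2=-\log|z|$, it suffices to consider each semicircle $z=r\exp(it)$, $0\le t\le\pi$. Along it $dh=i\,dt$, whence
\[
\frac{dx_1}{dt}=\frac{1+|g|^{-2}}2\,\im g,\qquad
\frac{dx_3}{dt}=-\frac{1+|g|^{-2}}2\,\re g.
\]
For $z\in\Omega$ with $\im z>0$, we claim that
\[
\im g>0\ \text{ if }|z|\le a,\qquad\re g>0\ \text{ if }|z|\ge a.
\]
Then $x_1$ or $x_3$ is strictly monotone on each semicircle, and the lemma follows.

Fix such a $z$ and let $\theta_s=\arg\beta_s(z)\in(0,\pi)$ for $-1<s<1$. This angle tends to $0$ as $s\to-1$, and
\begin{equation}\label{theta}
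\frac{\partial\theta_s}{\partial s}=\frac{\im z}{|z-s|^2}+\frac{\im z}{|1-sz|^2}>0.
\end{equation}
As $-p<-a<0<c<b<a$, we get
\[
\arg g=\tfrac12(\theta_b+\theta_c)-\theta_{-a}-\tfrac12\theta_{-p}\in(-\pi/2,\pi).
\]

If $|z|\le a$, then $\theta_{-p}<\theta_{-a}<\arg(z+a)\le\arg(z+|z|)=\theta_0/2$. Hence $\arg g>\theta_0-\frac34\theta_0>0$.

If $|z|\ge a$, then the segment $[-a,a]$ is seen from $z$ under an angle of at most $\pi/2$. This angle is the integral over $[-a,a]$ of the first term in \eqref{theta}. Integrating \eqref{theta} over $[-a,a]$ and over $[-1,-p]$, and using \eqref{range}, we find
\[
\theta_a-\theta_{-a}\le\frac\pi2+\frac{2a\im z}{(1-a)^2}<\frac\pi2+\frac{\im z}8,\qquad
\theta_{-p}\ge\frac{1-p}2\,\im z>\frac{\im z}4.
\]
Hence $\arg g<\theta_a-\theta_{-a}-\frac12\theta_{-p}<\pi/2$.
\end{proof}

\begin{lemma}\label{open}
If $\eps$ is small enough, then $X$ is injective on $\Omega$ for all $(a,e)$ in \eqref{fam}.
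\end{lemma}

\begin{proof}
Otherwise there are parameters tending to $(a_0,a_0)$, with immersions $X_n\to X$, and points $z_n\ne w_n$ such that $X_n(z_n)=X_n(w_n)$. We may assume that $z_n\to z_*$ and $w_n\to w_*$ in the closed half-disc.

If neither limit is an end, then $z_*=w_*$ by Lemma \ref{inj}. Around this point $X_n\to X$ in $C^1$, in the coordinate $z$ or, at a branch point $\zeta_n$, in the coordinate $\sqrt{z-\zeta_n}$. As $X$ is an immersion, the $X_n$ are injective on a fixed neighbourhood for large $n$, a contradiction.

Suppose now that $z_*$ is an end $q$. By \eqref{end}, $X_n(z_n)$ diverges in the direction $(u_q,0)$. Since $u_E\ne u_D$, this forces $w_*=q$. But \eqref{end} also gives
\[
\exp\Bigl(-\frac{\langle u_q,(x_1,x_2)\rangle\pm ix_3}\rho\Bigr)=(z-q)\exp\psi(z),
\]
where $\psi$ is smooth in the parameters and in $z$, including $z=q$. The right-hand side has invertible differential at $q$. So it is injective on a disc around $q$ whose radius does not depend on large $n$, again a contradiction.
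\end{proof}

\begin{lemma}\label{box}
The set $X(\Omega)$ lies in $Q=\{x_1\ge0,\ x_2\ge0,\ 0\le x_3\le\pi\rho\}$. Only the stretches of type $j$ reach a face of $Q$ orthogonal to $Ox_j$.
\end{lemma}

\begin{proof}
For $j=2$ this follows from \eqref{x2}, because $e\ge a$. Let $j\in\{1,3\}$, and take a point of $\Omega$ that lies on no stretch of type $j$. It has a neighbourhood in $M$ covered by the images of $\Omega$ under the group generated by the $\sigma_k$, $k\ne j$. This group preserves the non-constant harmonic function $x_j$. So $x_j|_\Omega$ has no local extremum at that point.

Now $x_1=0$ on the stretches of type 1, and $x_1\to+\infty$ at both ends. Likewise, $x_3\in\{0,\pi\rho\}$ on the stretches of type 3, and by \eqref{end} its limit values at the ends lie in $[0,\pi\rho]$. Hence $x_1>0$ and $0<x_3<\pi\rho$ off the respective stretches.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
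Each orbit of the group $\langle R_1,R_2,R_3\rangle$ in $\R^3/\Z T$ meets $Q$ exactly once. The stabiliser of a point of $Q$ is generated by the reflections in the faces through it. Suppose that $X(\sigma z)=X(\sigma'w)$, where $z,w\in\Omega$ and $\sigma,\sigma'\in\langle\sigma_1,\sigma_2,\sigma_3\rangle$. Then $X(z)=X(w)$ by Lemma \ref{box}, and $z=w$ by Lemma \ref{open}. Moreover, $\sigma^{-1}\sigma'$ is a product of involutions $\sigma_j$ for which $R_j$ fixes $X(z)$. By Lemma \ref{box} each of them fixes $z$, so that $\sigma z=\sigma'w$. Thus the proper immersion $X$ is injective, which is (iii).

Item (ii) follows from Lemma \ref{imm}. The eight ends point along the images of $u_E$ and $u_D$ under $\langle R_1,R_2\rangle$. So $\lambda S_{a,e}$ tends to four planes through $Ox_3$ as $\lambda\to0$, and at least three of them are distinct. Hence $S_{a,e}$ is a saddle tower.

A translation that preserves $S_{a,e}$ permutes its finitely many asymptotic planes. These are not all parallel, so the translation is vertical. It then preserves $S_{a,e}\cap\{x_2=0\}=\Gamma+\Z T$, where $\Gamma$ is the closed curve made of four copies of $X(AL)$. By Lemma \ref{box}, $\Gamma$ lies in $0<x_3<|T|$. So the translation takes $\Gamma$ to some $\Gamma+nT$, and it equals $nT$. With Lemma \ref{imm}, this gives (i).

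Now rescale each $S_{a,e}$ by $1/\log(p/a)$. We obtain a continuous family over \eqref{fam}, and by Lemma \ref{bell} its members with $e=a$ contain Gaussian geodesics.

Finally, we check that both parameters are effective. A similarity from $S_{a,e}$ to $S_{a',e'}$, composed with $R_3$ if necessary, induces a biholomorphism of the compactified quotients. Since $z$ is the hyperelliptic projection, this descends to a M\"obius map that respects the ends and the branch values. On $\R\cup\{\infty\}$ these ten points have the cyclic order
\[
\infty,\ -1/e,\ -1/p,\ -p,\ -e,\ 0,\ c,\ b,\ 1/b,\ 1/c.
\]
The pair $\{0,\infty\}$ encloses four consecutive branch values, so it is preserved. After composing with $R_2R_3$ if necessary, the map is $z\mapsto\kappa z$, with $\kappa e=e'$ and $\kappa/e=1/e'$. Hence $\kappa=1$ and $e=e'$. Apart from the branch points, the extended normal is parallel to the normal at $B$ only over $-a$ and $-1/a$. Therefore $a=a'$ as well, and no two members of the family are similar.
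\end{proof}

\end{document}
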